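\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\tpl}[1]{\mathbf{#1}}
\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of resilience for tight Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Allen, Parczyk and Pfenninger: for $k\ge3$ and $\gamma>0$, asymptotically almost surely each spanning subgraph of the random $k$-uniform hypergraph $G^{(k)}(n,p)$ with minimum codegree at least $(\frac12+\gamma)pn$ contains a tight Hamilton cycle. The proof uses no regularity lemma. It also lowers the required probability from $p\ge n^{-1+\gamma}$ to $p=\omega(n^{-1}\log^6n)$.
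\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Sudakov and Vu~\cite{SV} asked how far this remains true inside a random graph, a question of \emph{resilience}. Improving their bound, Lee and Sudakov~\cite{LS} showed that if $p=\omega(n^{-1}\log n)$, then asymptotically almost surely (a.a.s.) all spanning subgraphs of $G(n,p)$ with minimum degree at least $(\frac12+\gamma)pn$ are Hamiltonian.

A \emph{tight Hamilton cycle} in a $k$-uniform hypergraph, or \emph{$k$-graph}, is a cyclic order of all the vertices in which every interval of $k$ vertices is an edge. The \emph{minimum codegree} $\delta_{k-1}(G)$ is the least number of edges containing a $(k-1)$-set. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS1,RRS2} proved that $\delta_{k-1}(G)\ge(\frac12+\gamma)n$ forces such a cycle when $n$ is large. In the random $k$-graph $G^{(k)}(n,p)$, whose edges appear independently with probability $p$, Dudek and Frieze~\cite{DF} located the threshold at order $n^{-1}$.

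The resilience theorem joining these two results is due to Allen, Parczyk and Pfenninger~\cite{APP}. It states that for $p\ge n^{-1+\gamma}$, a.a.s.\ all spanning subgraphs of $G^{(k)}(n,p)$ with minimum codegree at least $(\frac12+2\gamma)pn$ have a tight Hamilton cycle. Their proof develops a strengthened sparse form of the Strong Hypergraph Regularity Lemma, and combines it with counting lemmas, Kim--Vu concentration and linear programming duality. We prove the following statement, which contains theirs, quoting only Hall's theorem and a Chernoff bound.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\gamma>0$, and suppose $pn/\log^6n\to\infty$. Then a.a.s.\ every spanning subgraph $G$ of $\Gamma=G^{(k)}(n,p)$ with $\delta_{k-1}(G)\ge(\frac12+\gamma)pn$ has a tight Hamilton cycle.
\end{theorem}

As observed in~\cite{APP}, the constant $\frac12$ cannot be lowered, and for $p=o(n^{-1}\log n)$ the hypothesis a.a.s.\ holds for no subgraph $G$. Thus Theorem~\ref{thm:main} covers the meaningful range of $p$ up to a polylogarithmic factor. Taking $p=1$, the argument also reproves the theorem of R\"odl, Ruci\'nski and Szemer\'edi. For resilience of perfect matchings see Ferber and Hirschfeld~\cite{FH} and Ferber and Kwan~\cite{FK}, and for loose Hamilton cycles see Alvarado, Kohayakawa, Lang, Mota and Stagni~\cite{AKLMS}.

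\subsection{Ideas of the proof, and outline of the paper}

Like~\cite{APP}, we follow the reservoir method of Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} and K\"uhn and Osthus~\cite{KO}, a form of the absorbing method~\cite{RRS1}. We build a tight path from which any subset of a set $R$ can be dropped, split the other vertices into few tight paths, and join all these paths through $R$. Regularity is used in~\cite{APP} both to connect and to cover. We replace it by two observations, which are the contribution of this paper.

The first is that connecting needs only expansion in \emph{graphs}. Extend a family of tight paths by one vertex. If we fix the last $k-2$ vertices, this is a step in their link graph, where the degree condition gives vertex expansion. After $k-1$ steps the end-tuple has been replaced completely. Adding up the $k-1$ gains, and using that the old and new coordinates of a random sequence are independent, shows that the set of end-tuples has grown by a constant factor (Lemma~\ref{lem:growth}). So $O(\log n)$ steps reach most tuples, and searches from two ends must meet.

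The second is that for $k\ge3$ covering can be done greedily. Let $W$ be a random set and $X$ an arbitrary set of comparable size. Until half of $W$ is used up, the degree condition supplies long tight paths that take $k-1\ge2$ vertices from $X$ for each one from $W$. Repeating this with smaller and smaller sets $W$ covers nearly everything (Lemma~\ref{lem:cover}).

The remaining ingredients are known, and we include their proofs. Spike paths and the reservoir structure are those of Allen, Koch, Parczyk and Person~\cite{AKPP}, also used in~\cite{APP}. Connecting half of the outstanding pairs in each round is taken from Nenadov and \v Skori\'c~\cite{NS}, and passing from many starting points to one by averaging is as in Montgomery~\cite{Mon}. Random partitions are used in a similar way in~\cite{FH}, the greedy search for a long path in a partite hypergraph goes back to~\cite{RRS1,RRS2}, and shrinking random sets are familiar from iterative absorption~\cite{BGKLMO}. Lemma~\ref{lem:growth} is in the spirit of local-to-global theorems for high-dimensional expanders~\cite{KM}; for the related mixing of tight walks in dense hypergraphs see Joos and K\"uhn~\cite{JK}.

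Section~\ref{sec:tools} proves the basic estimates and the Covering Lemma, and states the Connecting and Reservoir Lemmas. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The two postponed lemmas are proved in Sections~\ref{sec:connect} and~\ref{sec:reservoir}.

\section{Tools}\label{sec:tools}

\subsection{Notation}

Fix $k$, $\gamma$ and $p=p(n)$ as in Theorem~\ref{thm:main}, and let $n$ be large. Put
\[
r=k-1,\qquad \eps=\min\Big\{\frac\gamma4,\frac1{10}\Big\},\qquad
\Lambda=\frac{k^2\log n}{\log(1+\eps)},\qquad
m=\bigg\lceil\frac{\sqrt{n/p}}{\log^2n}\bigg\rceil .
\]
Constants implicit in $O(\cdot)$ depend only on $k$ and $\eps$. The assumption on $p$ is used only through
\begin{equation}\label{eq:m}
\Lambda=o(pm)\qquad\text{and}\qquad m\log^5n=o(n).
\end{equation}

Let $G$ be a $k$-graph on a set $V$ of $n$ vertices. For an $r$-set $f$ and $Y\subseteq V$, let $N(f,Y)$ be the set of $y\in Y$ such that $f\cup\{y\}$ is an edge, and let $\deg(f,Y)=|N(f,Y)|$. For a family $F$ of $r$-sets, write $N(F,Y)=\bigcup_{f\in F}N(f,Y)$ and $e(F,Y)=\sum_{f\in F}\deg(f,Y)$.

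Tuples have distinct entries and are treated as sets when convenient. Juxtaposition denotes concatenation, and $\rev{\tpl x}$ is $\tpl x$ reversed. A \emph{tight path} is a tuple of at least $r$ vertices in which any $k$ consecutive vertices form an edge. In particular, every $r$-tuple is a tight path. The \emph{start} and \emph{end} of a tight path are its first and last $r$ vertices, in order. For $r$-tuples $\tpl x,\tpl y$ we write $\tpl x\to\tpl y$ if $\tpl x\tpl y$ is a tight path. If $P$ and $P'$ are disjoint tight paths, $P$ ends with $\tpl x$, $P'$ starts with $\tpl y$, and $\tpl x\to\tpl y$, then $PP'$ is a tight path.

\subsection{Spike paths}

We treat tight paths and the spike paths of~\cite{AKPP} together, allowing their two ends to overlap.

\begin{definition}[Chains]
Let $\tpl c_0,\dots,\tpl c_t$ be $r$-tuples which are pairwise disjoint, except that $\tpl c_0$ may meet $\tpl c_t$. They form a \emph{tight chain} if $\tpl c_{j-1}\to\tpl c_j$ for all $j\in[t]$, and a \emph{spike chain} if $\rev{\tpl c_{j-1}}\to\tpl c_j$ for all $j\in[t]$. The chain goes \emph{from $\tpl c_0$ to $\tpl c_t$}, has \emph{length} $t$, and has \emph{interior} $\tpl c_1\cup\dots\cup\tpl c_{t-1}$.
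\end{definition}

A tight chain with disjoint ends concatenates to a tight path. The spike relation is symmetric: $\rev{\tpl x}\to\tpl y$ holds if and only if $\rev{\tpl y}\to\tpl x$.

\subsection{Properties of the random hypergraph}

We need just one property of $\Gamma$.

\begin{lemma}\label{lem:random}
A.a.s.\ every spanning subgraph of $\Gamma$ satisfies, for all families $F$ of $r$-sets and all $Y\subseteq V$,
\begin{equation}\label{eq:upper}
e(F,Y)\le(1+\eps)p|F||Y|+\Lambda\big(|F|+|Y|\big).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider $\Gamma$ itself. Fix $F$ and $Y$, of sizes $a,b\ge1$. For a $k$-set $e$, let $w_e\le k$ count the pairs $(f,y)\in F\times Y$ with $f\cup\{y\}=e$. Then $\sum_ew_e\le ab$ and $e(F,Y)=\sum_{e\in E(\Gamma)}w_e$. Since $(1+\eps)^x\le1+\eps x$ for $x\in[0,1]$, and $\eps\le(1+\eps)\log(1+\eps)$, we have
\[
\mathbb E\big[(1+\eps)^{e(F,Y)/k}\big]\le\prod_e\Big(1+\frac{\eps pw_e}{k}\Big)\le\exp\Big(\frac{\eps pab}k\Big)\le(1+\eps)^{(1+\eps)pab/k}.
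\]
By Markov's inequality, \eqref{eq:upper} fails with probability at most $(1+\eps)^{-\Lambda(a+b)/k}=n^{-k(a+b)}$. There are at most $n^{r(a+b)}$ choices of $F$ and $Y$ with these sizes, and $\sum_{a,b\ge1}n^{-a-b}=o(1)$.
\end{proof}

\emph{From now on, $G$ is any $k$-graph on $V$ that satisfies~\eqref{eq:upper} and has $\delta_r(G)\ge(\frac12+4\eps)pn$.}

\begin{definition}[Rich, good, bad]
A set $W\subseteq V$ is \emph{rich} if $|W|\ge m$ and $\deg(f,W)\ge(\frac12+3\eps)p|W|$ for every $r$-set $f\subseteq V$. An $r$-set $f$ is \emph{good for} $U\subseteq V$ if $\deg(f,U)\ge(\frac12+2\eps)p|U|$, and \emph{bad for} $U$ otherwise.
\end{definition}

\begin{lemma}\label{lem:rich}
Given integers that are each at least $m$ and sum to at most $n$, there are disjoint rich sets of these sizes.
\end{lemma}

\begin{proof}
Choose disjoint sets of these sizes uniformly at random. For one such set $W$ and an $r$-set $f$, the variable $Z=\deg(f,W)$ is hypergeometric with mean $\mu\ge(\frac12+4\eps)p|W|$. The Chernoff bound for this distribution~\cite[Theorems~2.1 and~2.10]{JLR} states that $\PP\big(Z\le(1-\eps)\mu\big)\le\exp(-\eps^2\mu/2)$, which is $n^{-\omega(1)}$ by~\eqref{eq:m}. As $(1-\eps)(\frac12+4\eps)\ge\frac12+3\eps$, a union bound over the at most $n^k$ pairs $(f,W)$ completes the proof.
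\end{proof}

The next two lemmas say that deleting vertices from a rich set creates few bad sets, and that good sets expand.

\begin{lemma}\label{lem:bad}
Let $W$ be rich, and let $S\subseteq W$ with $|S|\le\eps|W|/4$. Then at most $\eta|S|$ of the $r$-sets are bad for $W\setminus S$, where $\eta=4\Lambda/(\eps pm)=o(1)$.
\end{lemma}

\begin{proof}
Let $F$ be the family of bad sets. Each $f\in F$ has $\deg(f,S)\ge\eps p|W|$, so~\eqref{eq:upper} gives
\[
\eps p|W||F|\le e(F,S)\le\tfrac12\eps p|W||F|+\Lambda|F|+\Lambda|S|.
\]
Since $\Lambda\le\eps p|W|/4$, it follows that $\eps p|W||F|/4\le\Lambda|S|$.
\end{proof}

\begin{lemma}\label{lem:expand}
If $|U|\ge m/2$ and all members of $F$ are good for $U$, then
\[
|N(F,U)|\ge\min\big\{2|F|,\ (\tfrac12+\eps)|U|\big\}.
\]
\end{lemma}

\begin{proof}
Otherwise $F\ne\emptyset$, and~\eqref{eq:upper} with $Y=N(F,U)$ gives
\[
(\tfrac12+2\eps)p|U||F|\le e(F,Y)\le(1+\eps)(\tfrac12+\eps)p|U||F|+3\Lambda|F|.
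\]
This is impossible, because $(1+\eps)(\frac12+\eps)\le\frac12+1.6\eps$ and $\Lambda=o(p|U|)$.
\end{proof}

\subsection{Connecting lemma}

Set
\[
\ell=\bigg\lceil\frac{r\log n}{\log(1+\eps/8)}\bigg\rceil\qquad\text{and}\qquad q=2\ell+1.
\]
An \emph{$M$-connector} is a union of $r(2q-1)\lceil\log_2n\rceil$ disjoint rich sets, each of size $\lceil4M/\eps\rceil$. It is itself rich, and has $O(M\log^2n)$ vertices.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $Z$ be an $M$-connector and let $|I|\le M$. For $i\in I$ let $\tpl x_i,\tpl y_i$ be $r$-tuples in $V\setminus Z$, such that the $\tpl x_i$ are pairwise disjoint and the $\tpl y_i$ are pairwise disjoint. Then there are tight chains of length $2q$ from $\tpl x_i$ to $\tpl y_i$, one for each $i\in I$, whose interiors are pairwise disjoint subsets of $Z$. The same is true for spike chains.
\end{lemma}

The proof is in Section~\ref{sec:connect}.

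\subsection{Covering lemma}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $W$ be rich, and let $X\subseteq V\setminus W$ with $|X|\le\frac32|W|$. Then $X\cup W$ contains $O(1/p)$ disjoint tight paths, each on at least $2k$ vertices, that leave at most $\frac54|W|$ of its vertices uncovered.
\end{lemma}

\begin{proof}
Put $a=\lfloor|W|/(4r)\rfloor$ and $d=\lceil\eps pa/k\rceil$. By~\eqref{eq:m} we have $\Lambda=o(pa)$, so $d\ge2$. Take a maximal collection of disjoint tight paths that each consist of $d$ vertices of $W$ and $rd$ vertices of $X$. It has at most $|W|/d=O(1/p)$ members. Let $S$ be the covered part of $W$.

If $|S|>|W|/2$, then the paths cover $k|S|>\frac32|W|\ge|X|$ vertices, so at most $|W|$ are left. We are also done if at most $|W|/4$ vertices of $X$ are uncovered. Suppose that neither holds. Choose disjoint sets $X_1,\dots,X_r$ of $a$ uncovered vertices of $X$, and let $F$ consist of the $a^r$ sets with one vertex in each $X_i$. Using that $W$ is rich, and applying~\eqref{eq:upper} to $S$, we get
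\[
e(F,W\setminus S)\ge(\tfrac12+3\eps)pa^r|W|-\tfrac12(1+\eps)pa^r|W|-\Lambda\big(a^r+|W|\big)\ge\eps pa^r|W|.
\]
The left side counts the edges of a $k$-partite subgraph of $G$ with classes $X_1,\dots,X_r,W\setminus S$. These edges contain at most $ka^{r-1}|W|$ different $r$-sets. As long as some $r$-set lies in at least one but fewer than $d$ of the remaining edges, delete those edges. In total we delete at most $(d-1)ka^{r-1}|W|<\eps pa^r|W|$ edges. So we are left with a non-empty $H$ in which every $r$-subset of an edge lies in at least $d$ edges.

Start with an edge of $H$ and extend it greedily to a tight path in $H$. The path visits the classes cyclically. While it has fewer than $kd$ vertices, it has used at most $d-1$ vertices of the class that comes next, so it can be extended. We obtain a tight path with $d$ vertices in each class, contradicting maximality.
\end{proof}

\subsection{Reservoir path}

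\begin{definition}[Reservoir path]
A tight path $P$ is a \emph{reservoir path for} $R\subseteq V(P)$ if, for each $R'\subseteq R$, some tight path in $G$ with vertex set $V(P)\setminus R'$ has the same start and end as $P$.
\end{definition}

Taking $R'=R$ shows that the start and end of such a path avoid $R$.

\begin{lemma}[Reservoir Lemma]\label{lem:reservoir}
Let $R,Z_1,\dots,Z_4$ be disjoint sets, where $R\neq\emptyset$ and each $Z_i$ is a $q|R|$-connector. Then $R\cup Z_1\cup\dots\cup Z_4$ contains a reservoir path for $R$.
\end{lemma}

The proof is in Section~\ref{sec:reservoir}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
By Lemma~\ref{lem:random}, it suffices to find a tight Hamilton cycle in the $k$-graph $G$ fixed in Section~\ref{sec:tools}.

Let $m_1=\lceil n/7\rceil$ and $m_{i+1}=\lceil\frac56m_i\rceil$, and let $g$ be the first index with $m_g\le2m$. We have $0\le m_i-(\frac56)^{i-1}\frac n7\le6$ for all $i$, and $m$ tends to infinity with $m=o(n)$. Hence $g=O(\log n)$ and $g\to\infty$, and
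\[
m_g\ge m,\qquad m_1+\dots+m_g=\big(\tfrac67+o(1)\big)n.
\]
By Lemma~\ref{lem:rich} we can choose the following sets, all disjoint: rich sets $W_1,\dots,W_g$ with $|W_i|=m_i$, a $2m$-connector $R$, and four $q|R|$-connectors $Z_1,\dots,Z_4$. There is room for them, since $|R|=O(m\log^2n)$ and $|Z_i|=O(m\log^5n)=o(n)$. Lemma~\ref{lem:reservoir} gives a reservoir path $\Pres$ for $R$ that avoids all the $W_i$.

Next we cover the vertices outside $\Pres$. Let $X_0=V\setminus\big(V(\Pres)\cup W_1\cup\dots\cup W_g\big)$, so that $|X_0|\le(\frac17+o(1))n\le\frac32m_1$. For $i=1,\dots,g$ in turn, apply Lemma~\ref{lem:cover} to $W_i$ and $X_{i-1}$, and let $X_i$ be the uncovered part of $X_{i-1}\cup W_i$. Then $|X_i|\le\frac54m_i\le\frac32m_{i+1}$, so the process can continue. It produces $O(p^{-1}\log n)=o(m)$ paths and leaves $|X_g|\le\frac52m$ vertices.

Move fewer than $r$ vertices from the end of one of these paths into $X_g$, so that $|X_g|$ becomes divisible by $r$. Then split $X_g$ arbitrarily into $r$-tuples, each of which is a tight path. We have partitioned $V$ into tight paths $P_1=\Pres,P_2,\dots,P_M$. Since $r\ge2$, we have $M\le\frac54m+o(m)\le2m$.

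No start or end of these paths meets $R$. So Lemma~\ref{lem:connect} gives tight chains from the end of $P_i$ to the start of $P_{i+1}$, for all $i$ modulo $M$, whose interiors are disjoint subsets of $R$. Let $R'$ be the union of these interiors, and replace $P_1$ by a tight path on $V(\Pres)\setminus R'$ with the same start and end. The paths and the interiors of the chains now contain each vertex exactly once. Taken alternately, they form a tight Hamilton cycle.
\end{proof}

\section{Connecting within rich sets}\label{sec:connect}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:growth}
Let $U_1,\dots,U_{2r}$ be disjoint sets of size $u\ge m/2$, and suppose that for each $i$ at most $b$ of the $r$-sets are bad for $U_i$. Let $A\subseteq U_1\times\dots\times U_r$ with $|A|\ge32rb/\eps$, and let
\[
A'=\big\{\tpl y\in U_{r+1}\times\dots\times U_{2r}:\ \tpl x\to\tpl y\text{ for some }\tpl x\in A\big\}.
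\]
Then $|A'|\ge\min\big\{(1+\eps/8)|A|,\ \frac34u^r\big\}$.
\end{lemma}

\begin{proof}
For $0\le i\le r$, let $A_i$ be the set of ends of tight paths in $U_1\times\dots\times U_{i+r}$ whose start is in $A$. Thus $A_0=A$ and $A_r=A'$. Choose $v_j\in U_j$ uniformly and independently for $j\in[2r]$, and let $E_i$ be the event that $(v_{i+1},\dots,v_{i+r})\in A_i$. We first show that for each $i\in[r]$,
\begin{equation}\label{eq:step}
\PP(E_i)-\PP(E_{i-1})\ge\eps\,\PP(E_{i-1}\setminus E_i)-4b/u^r.
\end{equation}

Condition on $\tpl z=(v_{i+1},\dots,v_{i+r-1})$, and let
\[
X=\{x\in U_i:x\tpl z\in A_{i-1}\},\qquad Y=\{y\in U_{i+r}:\tpl zy\notin A_i\}.
\]
No $x\in X$ and $y\in Y$ form an edge with $\tpl z$. Discard those $x\in X$ for which $x\tpl z$ is bad for $U_{i+r}$, and those $y\in Y$ for which $\tpl zy$ is bad for $U_i$. If $b_{\tpl z}$ is the number of discarded vertices, then $\sum_{\tpl z}b_{\tpl z}\le2b$.

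Let the two remaining sets have sizes $\xi u$ and $\zeta u$, named so that $\xi\le\zeta$. The vertices of the smaller set, each taken together with $\tpl z$, give $\xi u$ good $r$-sets with no neighbour in the larger set. So Lemma~\ref{lem:expand} yields $1-\zeta\ge\min\{2\xi,\frac12+\eps\}$. This means that $\xi+\zeta\le1-\xi$ or $\xi+\zeta\le2\zeta\le1-2\eps$. In both cases
\[
\xi+\zeta+\eps\xi\zeta\le1.
\]
Restoring a discarded vertex raises the left side by at most $2/u$. Given $\tpl z$, the event $E_{i-1}$ is $\{v_i\in X\}$ and the complement of $E_i$ is $\{v_{i+r}\in Y\}$, and these are independent. Therefore
\[
\PP(E_{i-1}\mid\tpl z)+1-\PP(E_i\mid\tpl z)+\eps\,\PP(E_{i-1}\setminus E_i\mid\tpl z)\le1+2b_{\tpl z}/u.
\]
Averaging over the $u^{r-1}$ values of $\tpl z$ proves~\eqref{eq:step}.

Now let $\alpha=\PP(E_0)=|A|/u^r$ and $\alpha'=\PP(E_r)=|A'|/u^r$. The events $E_{i-1}\setminus E_i$ cover $E_0\setminus E_r$. Moreover, $E_0$ and $E_r$ depend on disjoint sets of coordinates, so they are independent. Summing~\eqref{eq:step} over $i\in[r]$ thus gives
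\[
\alpha'-\alpha\ge\eps\,\PP(E_0\setminus E_r)-4rb/u^r\ge\eps\alpha(1-\alpha')-\eps\alpha/8.
\]
If $\alpha'<\frac34$, the right side is at least $\eps\alpha/8$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $\sigma(\tpl c)=\tpl c$ if we want tight chains, and $\sigma(\tpl c)=\rev{\tpl c}$ if we want spike chains. In both cases a chain must satisfy $\sigma(\tpl c_{j-1})\to\tpl c_j$ for all $j$.

We show that any $r(2q-1)$ of the rich sets forming $Z$ suffice to connect at least half of the pairs. The lemma follows by repeating this $\lceil\log_2n\rceil$ times, each time with the outstanding pairs and with fresh rich sets, since $|I|<n$.

Call a product of $r$ disjoint vertex sets a \emph{box}, and arrange the $r(2q-1)$ sets into $2q-1$ boxes. Take a maximal collection of chains $\tpl x_i,\tpl c_1,\dots,\tpl c_{2q-1},\tpl y_i$, for distinct $i\in I$, that have disjoint interiors and have $\tpl c_j$ in the $j$th box for every $j$. Let $J\subseteq I$ index the unconnected pairs. Suppose for a contradiction that $|J|>|I|/2$, and put $s=\lceil|J|/2\rceil$.

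Delete the interiors of the chains, and call the resulting boxes $Q_1,\dots,Q_{2q-1}$. Every rich set loses exactly $|I|-|J|\le\min\{2s,M\}$ of its $\lceil4M/\eps\rceil$ vertices. Hence the factors of these boxes have a common size $u$, with $u\ge m/2$ and $u\ge2M\ge2s$. By Lemma~\ref{lem:bad}, for each factor the number of bad $r$-sets is at most
\[
b:=2\eta s\le\eps s/(32r).
\]

Let $Q_0=\{\tpl x_i:i\in J\}$. For $j<j'$, say that $\tpl c_j\in Q_j$ \emph{reaches} $\tpl c_{j'}\in Q_{j'}$ if they are joined by a chain $\tpl c_j,\tpl c_{j+1},\dots,\tpl c_{j'}$ whose tuples lie in $Q_j,Q_{j+1},\dots,Q_{j'}$ respectively. For $j\ge1$ the set $\sigma(Q_j)$ is also a box, so we can apply Lemma~\ref{lem:growth} to $\sigma(Q_j)$ and $Q_{j+1}$. Doing this for $\ell$ consecutive values of $j$, and using $32rb/\eps\le s\le\frac34u^r$ and $(1+\eps/8)^\ell\ge n^r$, we obtain the following for $j\in\{1,\ell+1\}$:
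\begin{equation}\label{eq:reach}
\text{any $s$ tuples of $Q_j$ together reach at least $\tfrac34u^r$ tuples of $Q_{j+\ell}$.}
\end{equation}

\begin{claim}\label{cl:one}
Among any $s$ tuples of $Q_0$ there is one that reaches at least $\frac34u^r$ tuples of $Q_q$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $Q_1=U_1\times\dots\times U_r$. For $j=0,\dots,r$ we find $s$ tight paths with distinct last vertices, each consisting of $\sigma(\tpl x)$, for one of the given tuples $\tpl x$, followed by a member of $U_1\times\dots\times U_j$. For $j=0$ we take the tuples $\sigma(\tpl x)$ themselves. Suppose we have the paths for some $j<r$. Their ends are distinct as $r$-sets, and at least $s-b\ge s/2$ of them are good for $U_{j+1}$. By Lemma~\ref{lem:expand} these have at least $\min\{s,u/2\}=s$ neighbours in $U_{j+1}$, which gives the paths for $j+1$.

So the given tuples together reach $s$ tuples of $Q_1$, and by~\eqref{eq:reach} they reach at least $\frac34u^r$ tuples of $Q_{\ell+1}$. One of them alone reaches at least $\frac34u^r/s$ of these. This is at least $s$, because $r\ge2$ and $u\ge2s$. Now apply~\eqref{eq:reach} again, recalling that $q=2\ell+1$.
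\end{proof}

By Claim~\ref{cl:one}, for all but at most $s-1$ indices $i\in J$ the tuple $\tpl x_i$ reaches at least three quarters of $Q_q$. The same argument works from the other end. Indeed, if $\tpl c^*$ denotes the reverse of $\sigma(\tpl c)$, then $\sigma(\tpl c)\to\tpl d$ is equivalent to $\sigma(\tpl d^*)\to\tpl c^*$, so we may argue with the tuples $\tpl y_i^*$ and the boxes $Q_{2q-1}^*,\dots,Q_q^*$. Thus, for all but at most $s-1$ indices $i\in J$, at least three quarters of the tuples of $Q_q$ have a chain to $\tpl y_i$ through $Q_{q+1},\dots,Q_{2q-1}$.

Since $2(s-1)<|J|$, some $i\in J$ has both properties. For this $i$, a chain from $\tpl x_i$ and a chain to $\tpl y_i$ meet in a tuple of $Q_q$. The factors of the boxes are pairwise disjoint, so together they form a chain from $\tpl x_i$ to $\tpl y_i$. This contradicts maximality.
\end{proof}

\section{Proof of the reservoir lemma}\label{sec:reservoir}

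For each $v\in R$ we build the structure of~\cite{AKPP}: a spike chain whose two ends lie in an edge through $v$, with tight paths joining opposite spikes. It can be traversed in two ways, one using $v$ and one avoiding it.

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
Each $Z_i$ has at least $r|R|$ vertices. Choose pairwise disjoint $(r-1)$-tuples $\tpl z_v$ in $Z_1$, one for each $v\in R$. As $Z_2$ is rich, Lemma~\ref{lem:expand} shows that any $j$ of the $r$-sets $\tpl z_v\cup\{v\}$ have at least $\min\{2j,|Z_2|/2\}\ge j$ neighbours in $Z_2$. By Hall's theorem there are distinct vertices $w_v\in Z_2$ such that each $w_v\tpl z_vv$ is an edge.

Apply Lemma~\ref{lem:connect} with $Z_3$ to get, for each $v\in R$, a spike chain $\tpl c^v_0,\dots,\tpl c^v_{2q}$ from $\rev{\tpl z_vv}$ to $\rev{w_v\tpl z_v}$. For $j\in[q]$ put $\tpl a^v_j=\tpl c^v_j$ and $\tpl b^v_j=\tpl c^v_{2q-j}$, so that $\tpl a^v_q=\tpl b^v_q=\tpl c^v_q$. Since the spike relation is symmetric, we have
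\begin{equation}\label{eq:spikes}
\tpl z_vv\to\tpl a^v_1,\qquad w_v\tpl z_v\to\tpl b^v_1,\qquad
\rev{\tpl a^v_j}\to\tpl a^v_{j+1},\qquad\rev{\tpl b^v_j}\to\tpl b^v_{j+1}\qquad(1\le j<q).
\end{equation}

Order $R$ arbitrarily. One more application of Lemma~\ref{lem:connect}, with $Z_4$ and at most $q|R|$ pairs, gives the following tight paths, with disjoint interiors in $Z_4$:
\begin{enumerate}[label=(\alph*)]
\item for each $v\in R$ and $1\le j<q$, a path $L^v_j$ that starts with $\tpl a^v_j$ and ends with $\rev{\tpl b^v_j}$;
\item\label{itm:link} for each two consecutive $v,v'\in R$, a path that starts with $\tpl c^v_q$ and ends with $w_{v'}\tpl z_{v'}$.
\end{enumerate}
The reversed path $\rev{L^v_j}$ starts with $\tpl b^v_j$ and ends with $\rev{\tpl a^v_j}$. Recall that $q-1$ is even. By~\eqref{eq:spikes}, both
\begin{align*}
P_v^+&=w_v\,\tpl z_v\,v\;L^v_1\,\rev{L^v_2}\,L^v_3\cdots\rev{L^v_{q-1}}\;\tpl c^v_q,\\
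P_v^-&=w_v\,\tpl z_v\;\rev{L^v_1}\,L^v_2\,\rev{L^v_3}\cdots L^v_{q-1}\;\tpl c^v_q
\end{align*}
are tight paths. Both start with $w_v\tpl z_v$ and end with $\tpl c^v_q$, and $V(P_v^-)=V(P_v^+)\setminus\{v\}$.

Join the paths $P_v^+$ in order by the paths in~\ref{itm:link}, and call the result $\Pres$. Given $R'\subseteq R$, replace $P_v^+$ by $P_v^-$ for each $v\in R'$. This gives a tight path on $V(\Pres)\setminus R'$ with the same start and end as $\Pres$.
\end{proof}

\end{document}
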